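\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ang}[2]{\langle #1,#2\rangle}

\title{Theta orbits, Levi subgroups, and quasi-admissibility}
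\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Liu and Tsai computed the nilpotent orbit attached to a theta representation of a covering group. They showed that it is quasi-admissible and not raisable, and that it supports a generalized Whittaker model when it is regular in a Levi subgroup. We give a shorter proof, based on one test for a Levi-regular orbit to lie in the closure of the theta orbit. The test gives the Whittaker models without cases, and it reduces the exceptional groups to maximal Levi subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field containing the group $\mu_n$ of all $n$-th roots of unity. Let $G$ be a split reductive group over $F$, with root datum $(X,\Phi,\Delta;Y,\Phi^\vee,\Delta^\vee)$, Weyl group $W$ and Lie algebra $\g$. We consider a Brylinski--Deligne cover \cite{BD}
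$$\mu_n\hookrightarrow \ol G\twoheadrightarrow G(F)$$
with quadratic form $Q:Y\to\Z$, and write $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. A maximal orbit in the wavefront set of a genuine representation of $\ol G$ must be quasi-admissible \cite{GGS21}, and it cannot be raisable \cite{JLS}.

For $\lambda\in X\otimes\R$ put $\Phi_\lambda=\{\alpha\in\Phi:\ang{\lambda}{\alpha^\vee}\in\Z\}$, and let $W_\lambda$ be the Weyl group of $\Phi_\lambda$. Let $\OO(\lambda)$ be the geometric nilpotent orbit that the Springer correspondence assigns to $j_{W_\lambda}^W(\mathrm{sgn})$. A theta representation $\Theta$ is the Langlands quotient of a principal series whose exponent $\nu$ is exceptional, that is,
$$\ang{\nu}{n_\alpha\alpha^\vee}=1\quad\text{for all }\alpha\in\Delta.$$
We call $\OO_\Theta:=\OO(\nu)$ the theta orbit. Gao and Tsai \cite{GT} conjectured that it is the geometric wavefront set of $\Theta$.

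Gao, Liu and Tsai \cite[Theorem 1.2]{GLT} determined $\OO_\Theta$ and proved that it has the properties that this conjecture predicts. They find the orbit from Sommers' duality \cite{Som}. They test quasi-admissibility and raisability separately, in the exceptional types by decomposing the prehomogeneous spaces of \cite{JN} orbit by orbit. They obtain the Whittaker models by checking genericity group by group. Zhang \cite{Zha} has carried the same method over to the image of the covering Barbasch--Vogan duality. For large $p$, Karasiewicz, Okada and Wang \cite{KOW} proved the conjecture by Hecke algebras and a further case analysis; see also \cite{GW}. We use none of these results.

\subsection{Main result}
As in \cite{GLT}, the group $\ol G$ is one of the following:
\begin{enumerate}
\item[--] a cover of $\GL_N$, in which case we set $m=n_\alpha$;
\item[--] the cover of $\SO_N$ or $\Sp_N$ restricted from the standard cover of $\SL_N$ (the one with $Q(\alpha^\vee)=1$), in which case we set $m=n/\gcd(n,2)$;
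\item[--] the cover of a simply-connected exceptional group with $Q=1$ on short coroots.
\end{enumerate}
For $\SO_N$ we assume that the Hilbert symbol $(-1,-1)_n$ is trivial. This is automatic unless $p=2$ and $n\equiv2\bmod 4$, and it follows from the standing assumption of \cite[\S4.1]{GLT}; see Remark \ref{R:2}.

Put $\delta=1$ for $\Sp_N$ with $n\equiv 2\bmod 4$ and for $\SO_{2r}$ with $m$ even, and put $\delta=0$ otherwise. Let
$$\pp^0=(m+\delta,m,\dots,m,b)$$
be the partition of $N$ whose $k$-th partial sum is $\min(km+\delta,N)$. For a Levi subgroup $L$, let $\OO_L$ be the geometric $G$-orbit of a regular nilpotent element of $\mathrm{Lie}(L)$.

\begin{thm}\label{T:main}
Let $\ol G$ be as above.
\begin{enumerate}
\item[(i)] The orbit $\OO_\Theta$ is $\pp^0$ for $\GL_N$, and the orthogonal or symplectic collapse of $\pp^0$ for $\SO_N$ or $\Sp_N$. For exceptional groups it is given in Table \ref{tab1}.
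\item[(ii)] Every $F$-split orbit of type $\OO_\Theta$ is quasi-admissible and not raisable.
\item[(iii)] Assume that $p\nmid n$, that $\ol G$ is persistent and that $\Theta$ is unramified. If $\OO_L=\OO_\Theta$, or more generally if $\OO_L\leqslant\OO_\Theta$, then the standard $F$-form of $\OO_L$ supports a generalized Whittaker model of $\Theta$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{GLT}. The hypotheses in (iii) are those of the genericity criterion on which the proof in \cite{GLT} also rests. That paper uses a saturation $\tilde\nu$ in place of $\nu$, which gives the same orbit for persistent covers (\S\ref{SS:cl}). For $F_4$ and $n=11,16$, Table \ref{tab1} corrects the first arXiv version of \cite{GLT}. We do not revisit the other two theorems of \cite{GLT}: its classification of orbits is no longer needed for Theorem \ref{T:main}, and its formula for the leading coefficient for $\GL_N$ is a separate matter.

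The proof rests on the following equivalence for standard $L$ (Proposition \ref{P:test}):
\begin{equation}\label{E:test}
\OO_L\leqslant\OO_\Theta\iff \ang{\nu}{\alpha^\vee}<1\ \text{ for all }\alpha\in\Phi_L^+ .
\end{equation}
It gives (iii) for all types at once. Together with a dimension count it identifies the exceptional orbits in (i), while the classical ones come from counting boxes. It also shows that being the theta orbit is inherited by Levi subgroups. For exceptional groups this reduces the integrality condition behind (ii) to twelve maximal Levi subgroups, and each of these is settled by the length of a fundamental coweight and one dimension. The proof of (i) and (ii) is thus not free of cases, but the only tables it consults are the standard lists of nilpotent orbits in \cite{Car,CM}.

Several ingredients have precedents. The integrality condition of \S\ref{S:qr} is that of \cite[\S2]{GLT}, which builds on \cite{Nev,JLS}. Disjointness of $\Phi_\lambda$ and $\Phi_L$ governs the non-vanishing of quantum Hamiltonian reduction in Kac--Wakimoto \cite{KW}. The comparison of centralizer dimensions behind Lemma \ref{L:her} is the theme of Elashvili--Kac--Vinberg \cite{EKV}. Invariants of parabolic subgroups in Springer representations are used in a related way by Jakob--Yun \cite{JY}. The parallel between theta representations and admissible affine vertex algebras is pointed out in \cite{SYZ}.

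\section{Quasi-admissible and raisable orbits}\label{S:qr}

\subsection{Definitions}
Let $\gamma$ be an $\mathfrak{sl}_2$-triple in $\g$, with nilpotent element $u$ and neutral element $h$, and let $\g=\bigoplus\g[i]$ be the grading by $h$. Let $G_\gamma$ be the centralizer of $\gamma$, and $H$ its identity component. We assume that the orbit of $u$ is $F$-split, which means that $H$ is split.

The group $G_\gamma$ preserves a symplectic form on $\g[1]$. Thus $G_\gamma(F)$ has an $n$-fold cover coming from $\ol G$ and a double cover coming from $\Mp(\g[1])$. Put $n^*=\mathrm{lcm}(n,2)$, and let $\widetilde G_\gamma$ be the push-out of their fibre product along the multiplication $\mu_n\times\mu_2\to\mu_{n^*}$.

Following \cite[\S2]{GLT}, the orbit is \emph{quasi-admissible} if the fibre product has a finite-dimensional representation on which $\mu_n$ and $\mu_2$ act faithfully. A finite-dimensional genuine representation of $\widetilde G_\gamma$ provides one. For the orbit to be \emph{raisable} there must be a homomorphism $\SL_2\to G_\gamma$ along which $\widetilde G_\gamma$ does not split. This homomorphism is subject to further conditions, which we never need.

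\subsection{One condition for both properties}
For a cocharacter $y$ of $H$, put
$$Q_2(y)=\tfrac12\tr\bigl(y^2\,|\,\g[1]\bigr),\qquad q(y)=\frac{Q(y)}{n}+\frac{Q_2(y)}{2}.$$
Here $Q_2$ is the quadratic form of the double cover. Hence $\widetilde G_\gamma$ restricts on $H(F)$ to an $n^*$-fold Brylinski--Deligne cover with form $n^*q$. Consider the condition
\begin{equation}\label{E:int}
q(y)\in\Z\quad\text{for every coroot $y$ of }H .
\end{equation}
It depends only on the root system of $G$, the form $Q/n$ and the geometric orbit. Let $f:H_{sc}\to H$ be the simply-connected cover of the derived group of $H$.

\begin{prop}\label{P:crit}
Assume \eqref{E:int}. Then $f$ lifts uniquely to a homomorphism $s:H_{sc}(F)\to\widetilde G_\gamma$, and the orbit is not raisable. If $s$ is trivial on $\ker f$, then the orbit is quasi-admissible.
\end{prop}

\begin{proof}
A $K_2$-extension of $H_{sc}$ is determined by its quadratic form \cite{BD}. By \eqref{E:int} ours is an $n^*$-th multiple, so the $n^*$-fold cover splits. The splitting is unique because $H_{sc}(F)$ is perfect. Every homomorphism $\SL_2\to G_\gamma$ factors through $f$, so the orbit is not raisable.

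Suppose that $s$ is trivial on $\ker f$. Its image $S$ meets $\mu_{n^*}$ trivially, and by uniqueness $S$ is normal in the preimage $\widetilde H$ of $H(F)$. The group $\widetilde H/S$ is a central extension by $\mu_{n^*}$ of a quotient of a split torus. Its centre contains all $n^*$-th powers and so has finite index. Extend a faithful character of $\mu_{n^*}$ to this centre, and induce it to $\widetilde G_\gamma$.
\end{proof}

The next lemma controls $s$ on $\ker f$.

\begin{lm}\label{L:ker}
Assume \eqref{E:int}. Let $\tau:\SL_2\to H_{sc}$ satisfy $f\tau(-1)=1$. Suppose that $f\tau$ lands in a subgroup $G'\subset G$ over which $\ol G$ is the pull-back of the standard cover along a representation $G'\to\SL_N$. Then $s\tau(-1)$ is a power of $(-1,-1)_n$.
\end{lm}

\begin{proof}
In $\SL_2$ we have $-1=(x_+(1)x_-(-1)x_+(1))^2$, and root subgroups lift uniquely to any finite cover. So we may evaluate this word on the lifts separately in $\ol G$ and in $\Mp(\g[1])$.

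Choose a basis of weight vectors in $F^N$, ordered by weight, that spans an $\SL_2(\Z)$-stable lattice. Then the $x_\pm(\pm1)$ become integral unitriangular matrices, and their lifts come from the Steinberg group over $\Z$. The value of the word in $\ol G$ therefore comes from $K_2(\Z)$, which is generated by $\{-1,-1\}$ \cite[Theorem 10.1]{Mil}.

The irreducible representations of $\mathrm{PGL}_2$ are orthogonal. Hence $\g[1]=U\oplus U^*$ with invariant Lagrangians $U$ and $U^*$. The metaplectic cover splits over $\SL(U)$, so the value of the word there is $1$.
\end{proof}

\begin{rmk}\label{R:2}
Let $G=\SO_N$, and suppose that $(-1,-1)_n=-1$, so that $n=2m$ with $m$ odd. For the standard $\SO_3\subset\SO_N$ the word above equals $\{-1,-1\}$, since over $\R$ it generates $\pi_1(\SL_N(\R))$. Up to inversion it also equals $\ol h_{\alpha_r}(-1)$ if $N=2r+1$, and $\ol h_{\alpha_{r-1}}(-1)\ol h_{\alpha_r}(-1)$ if $N=2r$. A distinguished character is trivial on the elements $\ol h_\alpha(a^{n_\alpha})$, and here $n_\alpha=m$ is odd. So no such character is genuine, whereas \cite[\S4.1]{GLT} assumes that a genuine one exists.
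\end{rmk}

\section{The orbits of theta representations}

\subsection{Levi-regular orbits below $\OO_\Theta$}
By definition $E_\lambda:=j_{W_\lambda}^W(\mathrm{sgn})$ is the span of the $W$-translates of the polynomial $P_\lambda=\prod_{\alpha\in\Phi_\lambda^+}\alpha$. Let $E_\OO$ be the Springer representation of an orbit $\OO$ with the trivial local system. We use two general facts.
\begin{enumerate}
\item[(S1)] One has $E_\lambda=E_{\OO(\lambda)}$ and $\dim\OO(\lambda)=|\Phi|-|\Phi_\lambda|$. See \cite[\S13.3]{Lu84} and \cite{Lu09}.
\item[(S2)] One has $E_\OO^{W_L}\neq0$ if and only if $\OO_L\leqslant\OO$. Indeed, for $u\in\OO_L$ the total cohomology of the Springer fibre is $\mathrm{Ind}_{W_L}^W\mathbf 1$ \cite{Lu04}. The multiplicity of $E_\OO$ in it is the dimension of the stalk at $u$ of the intersection complex of $\ol\OO$ \cite{BM}.
\end{enumerate}
Write $\z_L$ for the subspace of $Y\otimes\C$ fixed by $W_L$.

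\begin{prop}\label{P:test}
Let $L$ be a standard Levi subgroup of a split reductive group.
\begin{enumerate}
\item[(i)] For any $\lambda$, we have $\OO_L\leqslant\OO(\lambda)$ if and only if $\Phi_{w\lambda}\cap\Phi_L=\emptyset$ for some $w\in W$.
\item[(ii)] We have $\OO_L\leqslant\OO_\Theta$ if and only if $0<\ang{\nu}{\alpha^\vee}<1$ for all $\alpha\in\Phi_L^+$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The space $E_\lambda^{W_L}$ is spanned by the $W_L$-averages of the $P_{w\lambda}$. If $\alpha\in\Phi_{w\lambda}\cap\Phi_L$, then the reflection in $\alpha$ negates $P_{w\lambda}$, and the average is zero. If there is no such $\alpha$, then $P_{w\lambda}$ is non-zero on $\z_L$, and its average has the same restriction to $\z_L$. Now apply (S1) and (S2).

(ii) The inequalities give $\Phi_\nu\cap\Phi_L=\emptyset$, so they suffice by (i). For the converse, recall that the $n_\alpha\alpha^\vee$ form a root system, with base indexed by $\Delta$. Hence the set
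$$\Lambda=\{\lambda:\ang{\lambda}{n_\alpha\alpha^\vee}\in\Z\text{ for all }\alpha\in\Phi\}$$
contains $\nu$ and is stable under $W\ltimes\Z\Phi$. If $\OO_L\leqslant\OO_\Theta$, then by (i) some $\lambda\in\Lambda$ has $\Phi_\lambda\cap\Phi_L=\emptyset$. Moving $\lambda$ by $W_L\ltimes\Z\Phi_L$, we may assume that $0<\ang{\lambda}{\alpha^\vee}<1$ on $\Phi_L^+$. For $\alpha\in\Delta_L$ we then have $\ang{\lambda}{\alpha^\vee}\geqslant1/n_\alpha=\ang{\nu}{\alpha^\vee}$. Therefore $0<\ang{\nu}{\alpha^\vee}\leqslant\ang{\lambda}{\alpha^\vee}<1$ on all of $\Phi_L^+$.
\end{proof}

On an irreducible root system, $n_\alpha$ is either constant or inversely proportional to $Q(\alpha^\vee)$. In these two cases we have, respectively,
\begin{equation}\label{E:ht}
\ang{\nu}{n_\alpha\alpha^\vee}=\hgt(\alpha^\vee),\qquad \ang{\nu}{n_\alpha\alpha^\vee}=\hgt(\alpha).
\end{equation}
Roots and coroots have the same maximal height. So in either case \eqref{E:test} can be rewritten as
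\begin{equation}\label{E:test2}
\OO_L\leqslant\OO_\Theta\iff\hgt(\alpha)<n_\alpha\ \text{ for all }\alpha\in\Phi_L^+.
\end{equation}
If $n_\alpha=n$ for all $\alpha$, this says that every factor of $L$ has Coxeter number at most $n$.

\subsection{Generalized Whittaker models}
Let $B_Q$ be the bilinear form of $Q$. Put $Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\Z\}$, and let $Y_{Q,n}^{sc}$ be the lattice spanned by the $n_\alpha\alpha^\vee$. The Weyl group acts on $Y$ by $w[y]=w(y-\rho^\vee)+\rho^\vee$. The cover is \emph{persistent} if every $y\in Y$ has the same stabilizer modulo $Y_{Q,n}$ as modulo $Y_{Q,n}^{sc}$.

Fix a pinning and an additive character $\psi$ whose conductor is the ring of integers. For standard $L$, choose $u_L\in\bigoplus_{\alpha\in\Delta_L}\g_{-\alpha}$ so that the associated character of the maximal unipotent subgroup is $\psi$ on each simple root subgroup of $L$. The \emph{standard $F$-form} of $\OO_L$ is the orbit of $u_L$. It is $F$-split, because the connected centre of $L$ is a maximal torus of $H$.

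We quote two results. First, an unramified theta representation of a tame cover is $\psi$-generic if the Weyl group has a free orbit on $Y/Y_{Q,n}$ \cite[Theorem 1.1]{Gao}. Second, if the degenerate Whittaker model of a representation for a Whittaker pair $(S,u)$ is non-zero, then so is its generalized Whittaker model for $u$ (\cite[Theorem A]{GGS17}; see \cite{GGS21} for covers).

\begin{proof}[Proof of Theorem \ref{T:main}(iii)]
We may take $L$ standard. By \eqref{E:test2}, the point $\rho^\vee$ lies in an open alcove for the hyperplanes $\ang{\alpha}{\cdot}\in n_\alpha\Z$ with $\alpha\in\Phi_L$. Suppose that $w\in W_L$ fixes the class of $0$ in $Y/Y_{Q,n}$. By persistence $\rho^\vee-w\rho^\vee$ lies in $Y_{Q,n}^{sc}$, hence in the lattice spanned by the $n_\alpha\alpha^\vee$ with $\alpha\in\Delta_L$. So an element of the affine Weyl group of this arrangement, with linear part $w$, fixes $\rho^\vee$. This forces $w=1$. Thus the $W_L$-orbit of $0$ is free, and all unramified theta representations of $\ol L$ are $\psi$-generic.

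Let $\chi$ be the exceptional character of $\Theta$, and let $w_0$ and $w_L$ be the longest elements of $W$ and $W_L$. Then $\Theta$ embeds in the principal series $I({}^{w_0}\chi)$. By Frobenius reciprocity, its Jacquet module for $L$ maps non-trivially to $I_L({}^{w_0}\chi)$. The image contains the socle, which is the theta representation of $\ol L$ attached to ${}^{w_Lw_0}\chi$. By exactness of twisted coinvariants, the Jacquet module is $\psi$-generic. This says that the degenerate model of $\Theta$ for the pair $(2\rho^\vee,u_L)$ is non-zero.
\end{proof}

\subsection{The orbit $\OO_\Theta$ for classical groups}\label{SS:cl}
For $\GL_N$, group the coordinates of $\nu$ by their classes modulo $\Z$. The sizes of the groups are the column lengths of $\pp^0$. So $E_\nu$ is the Specht module of $\pp^0$, and $\OO_\Theta=\pp^0$.

Now let $G$ be of type $B_r$, $C_r$ or $D_r$, and put $\epsilon=1$, $0$ or $-1$ respectively. Call a part \emph{good} if it is odd for $\SO_N$ or even for $\Sp_N$, and \emph{bad} otherwise. Let $\pp$ be the collapse of $\pp^0$. If $N\leqslant m$, then $\pp$ is the regular orbit. Otherwise $\pp^0$ is $(m^a,b)$ if $\delta=0$ and $(m+1,m^a,b)$ if $\delta=1$, with $0\leqslant b<m$, and $\pp$ is obtained as follows.
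\begin{enumerate}
\item[(a)] Let $m$ be good, so that $\delta=0$. If $b$ is bad and non-zero, which happens only for $\SO_N$, then $b$ is replaced by $b-1,1$.
\item[(b)] Let $m$ be bad. For $\SO_N$ the number $b$ is odd, and if $a$ is odd then the final $m,b$ is replaced by $m-1,b,1$. For $\Sp_N$, if $a$ is odd then the final $m,b$ is replaced by $m-1,b+1$.
\end{enumerate}
Nothing else changes.

We recall the bipartition $(\xi;\eta)$ of $E_\OO$ for an orbit $\OO=(p_1\geqslant p_2\geqslant\cdots)$. Pad the partition with zeros, and replace each pair $x,x$ of bad parts by $x-1,x+1$. The result is $(2\xi_1+\epsilon,\,2\eta_1-\epsilon,\,2\xi_2+\epsilon,\dots)$. This is the usual algorithm \cite[\S10.1]{CM}, written in the interleaved form of \cite{AHS}. Put $(c_1,c_2,\dots)=(\xi_1,\eta_1,\xi_2,\dots)$, and let $\epsilon_k=\epsilon$ for odd $k$ and $\epsilon_k=0$ for even $k$. Then
\begin{equation}\label{E:spr}
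c_1+\dots+c_k=\Bigl\lfloor\frac{p_1+\dots+p_k-\epsilon_k}{2}\Bigr\rfloor .
\end{equation}
The numerator is odd exactly when $p_1,\dots,p_k$ include an odd number of bad parts. The collapse of $\pp^0$ changes only such partial sums, and it lowers them by one. Hence $E_\pp$ is given by
\begin{equation}\label{E:ck}
c_1+\dots+c_k=\min\Bigl(r,\Bigl\lfloor\frac{km+\delta-\epsilon_k}{2}\Bigr\rfloor\Bigr).
\end{equation}

It remains to compute $E_\nu$. In increasing order the coordinates of $m\nu$ are $x_0,x_0+1,\dots,x_0+r-1$, where
$$x_0=\begin{cases}1/2&\text{in type $B$ with $m$ odd, and in type $C$ with $n$ even,}\\
1&\text{in type $B$ with $m$ even, and in type $C$ with $n$ odd,}\\
0&\text{in type }D.\end{cases}$$
Group them by their classes modulo $m$ and sign. A class of size $k$ contributes a factor $A_{k-1}$ to $\Phi_\nu$, unless it is the class of $0$ or of $m/2$. These two classes contribute $B_k$ and $B_k$ in type $B$, $C_k$ and $D_k$ in type $C$, and $D_k$ and $D_k$ in type $D$.

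By Macdonald's construction \cite[\S11.4]{Car}, $(\xi;\eta)$ is generated by the product of the positive roots of a system with one factor $D_k$ for each column of length $k$ in $\xi$, and one factor $B_k$ (or $C_k$) for each column of length $k$ in $\eta$. A factor $A_{k-1}$ may be replaced by $D_{\lceil k/2\rceil}\times B_{\lfloor k/2\rfloor}$, as one sees by expanding the Vandermonde determinant along its rows of even degree.

So we can build $E_\nu$ by adding one box for each coordinate in turn. A class of type $A$ feeds a column of $\xi$ and a column of $\eta$ alternately, starting with $\xi$. The first $m$ coordinates give one box to each column. Among them, $x$ goes to $\xi$ exactly when $x<m/2$, or when $x=m/2$ in types $C$ and $D$. From the values of $x_0$, the number of these is $\lfloor(m+\delta-\epsilon)/2\rfloor$. The pattern then repeats with period $m$ until $r$ boxes are placed. This is \eqref{E:ck}, so $\OO_\Theta=\pp$. In type $D$ there is no ambiguity in restricting from $W(B_r)$, since $P_\nu$ is even in the coordinate where $\nu$ vanishes and $\pp$ has an odd part.

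Finally, the saturation $\tilde\nu$ differs from $\nu$ only for $\Sp_N$ with $n$ even, where it has $x_0=1$. Such a cover is persistent only if $m$ is even. The count above then gives $m/2$ for both $\nu$ and $\tilde\nu$, so $\OO(\tilde\nu)=\OO(\nu)$.

\subsection{The orbit $\OO_\Theta$ for exceptional groups}
The dimensions in Table \ref{tab1} follow from (S1) and \eqref{E:ht}. If $n_\alpha$ is constant, then $|\Phi_\nu^+|=\sum_i\lfloor m_i/n\rfloor$, where the $m_i$ are the exponents of $W$. This is because the number of positive coroots of height $k$ is $\#\{i:m_i\geqslant k\}$. Otherwise we count the positive roots with $n_\alpha\mid\hgt(\alpha)$. Their heights are:
$$\begin{array}{lll}
G_2:&\text{long }1,4,5;&\text{short }1,2,3;\\
F_4:&\text{long }1,1,2,3,4,5,5,6,7,9,10,11;&\text{short }1,1,2,2,3,3,4,4,5,6,7,8.
\end{array}$$

\begin{table}[ht]
\caption{Entries are $n$: $\OO_\Theta$ (dimension). The orbit is zero for $n=1$, and regular for all other $n$ not listed. A star marks the orbits for which $H$ is not a torus.}\label{tab1}
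\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{13cm}|}
\hline
$G_2$& 2: $\tilde A_1^{\,*}$ (8);\quad 3: $A_1^*$ (6);\quad 4,5,6,9: $G_2(a_1)$ (10)\\ \hline
$F_4$& 2: $A_1^*$ (16);\quad 3: $(\tilde A_2{+}A_1)^*$ (36);\quad 4: $(A_2{+}\tilde A_1)^*$ (34);\quad 5,6: $F_4(a_3)$ (40);\newline 7,10: $F_4(a_2)$ (44);\quad 8: $B_3^*$ (42);\quad 9,11,12,14,16: $F_4(a_1)$ (46)\\ \hline
$E_6$& 2: $3A_1^*$ (40);\quad 3: $(2A_2{+}A_1)^*$ (54);\quad 4: $D_4(a_1)$ (58);\quad 5: $A_4{+}A_1$ (62);\newline 6,7: $E_6(a_3)$ (66);\quad 8: $D_5$ (68);\quad 9--11: $E_6(a_1)$ (70)\\ \hline
$E_7$& 2: $4A_1^*$ (70);\quad 3: $(2A_2{+}A_1)^*$ (90);\quad 4: $(A_3{+}A_2{+}A_1)^*$ (100);\newline 5: $(A_4{+}A_2)^*$ (106);\quad 6: $E_7(a_5)$ (112);\quad 7: $A_6^*$ (114);\quad 8: $E_7(a_4)$ (116);\newline 9: $E_6(a_1)$ (118);\quad 10,11: $E_7(a_3)$ (120);\quad 12,13: $E_7(a_2)$ (122);\newline 14--17: $E_7(a_1)$ (124)\\ \hline
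$E_8$& 2: $4A_1^*$ (128);\quad 3: $(2A_2{+}2A_1)^*$ (168);\quad 4: $2A_3^*$ (188);\quad 5: $(A_4{+}A_3)^*$ (200);\newline 6: $E_8(a_7)$ (208);\quad 7: $(A_6{+}A_1)^*$ (212);\quad 8: $A_7^*$ (218);\quad 9: $E_8(b_6)$ (220);\newline 10,11: $E_8(a_6)$ (224);\quad 12,13: $E_8(a_5)$ (228);\quad 14: $E_8(b_4)$ (230);\newline 15--17: $E_8(a_4)$ (232);\quad 18,19: $E_8(a_3)$ (234);\quad 20--23: $E_8(a_2)$ (236);\newline 24--29: $E_8(a_1)$ (238)\\ \hline
\end{tabular}
\end{table}

Every entry of the form $\OO_L$ satisfies \eqref{E:test2}. It therefore lies below $\OO_\Theta$, and equals $\OO_\Theta$ by dimension. Each remaining entry is the only orbit of its dimension \cite[\S8.4]{CM}, apart from the following competitors:
$$\begin{array}{ll}
E_7:& D_5\ (n=6),\quad D_6\ (n=9),\quad E_6\ (n=10,11);\\
E_8:& D_5{+}A_1\ (n=6),\quad E_7(a_3)\ (n=9),\quad E_7(a_2)\ (n=10,11),\\
& E_7(a_1)\ (n=12,13),\quad E_7\ (n=15,16,17).
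\end{array}$$
The Levi-regular competitors have a Coxeter number greater than $n$, so \eqref{E:test2} excludes them. It excludes the other three because $D_6\leqslant E_7(a_3)$, $E_6\leqslant E_7(a_2)$ and $D_7\not\leqslant E_7(a_1)$ \cite[\S13.4]{Car}, while $D_6$, $E_6$ and $D_7$ have Coxeter numbers $10$, $12$ and $12$. This completes the proof of Theorem \ref{T:main}(i).

\section{Quasi-admissibility of the theta orbits}

We now take $\gamma$ to be $F$-split of type $\OO_\Theta$. By Proposition \ref{P:crit}, Theorem \ref{T:main}(ii) follows once we check \eqref{E:int} and that $s$ is trivial on $\ker f$.

\subsection{Classical groups}\label{SS:cl2}
For $\GL_N$, only the part $m$ can be repeated. So a coroot $y$ of $H$ has $Q(y)=mQ(\alpha^\vee)\in n\Z$. Also $\g[1]=U\oplus U^*$ as an $H$-module, so $Q_2(y)=\tr(y^2|U)\equiv\tr(y|U)=0\bmod2$. Since $H$ is a product of general linear groups, $f$ is injective.

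For $\SO_N$ and $\Sp_N$, write the standard representation as $\bigoplus_kV_k\otimes U_k$, where $V_k$ is the irreducible $\gamma$-module of dimension $k$. Then $H$ is the product of the $\SO(U_k)$ for good $k$ and the $\Sp(U_k)$ for bad $k$. The space $\g[1]$ consists of $\min(k,l)$ copies of $U_k\otimes U_l$ for each pair $\{k,l\}$ of opposite parity. For a coroot $y$ of the $k$-th factor, put $c=\frac12\tr(y^2|U_k)\in\Z$. Then
$$q(y)=c\Bigl(\frac kn+\frac{\Sigma_k}2\Bigr),\qquad \Sigma_k=\sum_{p_j\not\equiv k\ (2)}\min(k,p_j).$$
We read off the repeated parts from (a) and (b) of \S\ref{SS:cl}.

An orthogonal factor has roots only if $\dim U_k\geqslant3$, and then $c$ is even. Either $k=m$, and $n\mid 2m$; or $m=2$, $k=1$ and $\dim U_1=3$, and $c=n=4$. In both cases $q(y)\in\Z$.

A symplectic factor has $k=m$. For $\SO_N$ we then have $m/n=1/2$. There are one or three parts below $m$, all odd, so $\Sigma_m$ is odd. For $\Sp_N$ we have $m/n=1-\delta/2$ and $\Sigma_m\equiv\delta\bmod 2$. Again $q(y)\in\Z$.

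The kernel of $f$ is generated by the elements $-1\in\Spin_3\subset\Spin(U_k)$ with $\dim U_k\geqslant3$. For $\Sp_N$ these occur only when $4\mid n$. Thus $(-1,-1)_n=1$ whenever they occur, and Lemma \ref{L:ker} applies with $G'=G$.

\subsection{Reduction to maximal Levi subgroups}
Let $u$ be regular in the Lie algebra of a Levi subgroup $L$, and take $\gamma$ inside $L$, so that $h=2\rho_L^\vee$. The coroots of $H$ lie in $\z_L$. Let $\mathcal M$ be the set of Levi subgroups $M\supset L$ whose semisimple rank exceeds that of $L$ by one. They correspond to the lines spanned by the non-zero weights of $\z_L$ on $\g$.

\begin{lm}\label{L:her}
Suppose that $\OO_\Theta=\OO_L$. Then for every $M\in\mathcal M$, the orbit $M\cdot u$ is the theta orbit of $M$.
\end{lm}

\begin{proof}
Choose the positive roots so that $L$ and the given $M$ are standard. Then $\nu$ is exceptional for $M$, and $\Phi_\nu\cap\Phi_L=\emptyset$ by Proposition \ref{P:test}(ii). Apply Proposition \ref{P:test}(i) inside each $M'\in\mathcal M$. It gives $M'\cdot u\leqslant\OO^{M'}(\nu)$, and hence, by (S1),
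$$|\Phi_\nu\cap\Phi_{M'}|\leqslant\dim\mathfrak m'_u-\operatorname{rank}G .$$
Here $\mathfrak m'_u$ is the centralizer of $u$ in $\mathrm{Lie}(M')$, and equality holds only if the two orbits agree. Sum over $M'$. Since $\dim\mathfrak l_u=\operatorname{rank}G$, the two sides add up to $|\Phi_\nu|$ and $\dim\g_u-\operatorname{rank}G$. These are equal by (S1), so equality holds for every $M'$.
\end{proof}

\begin{lm}\label{L:par}
Let $\beta$ be a root of $H$ with coroot $y$, and let $M\in\mathcal M$ correspond to the line through $\beta$. Then $q(y)\bmod\Z$ is the same whether computed in $G$ or in $M$.
\end{lm}

\begin{proof}
The number $Q_2(y)$ is the sum of $\ang{\mu}{y}^2$ over the pairs $\pm\mu$ of weights of $\z_L$ on $\g[1]$, counted with multiplicity. The reflection in $\beta$ permutes these pairs and preserves the summands. It fixes $\pm\mu$ only if $\ang{\mu}{y}=0$ or $\mu$ is proportional to $\beta$. So modulo $2$ only the weights of $\mathfrak m[1]$ contribute.
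\end{proof}

The coroot $y$ lies in the one simple factor of $M$ that is not contained in $L$. By the two lemmas, it is enough to prove \eqref{E:int} for Levi-regular theta orbits when $G$ is simple and $L$ is maximal. In that case $q(y)$ is easy to find.

\begin{lm}\label{L:one}
Let $G$ be simple and $\Delta_L=\Delta\setminus\{\alpha_0\}$, and let $\omega^\vee$ be the fundamental coweight of $\alpha_0$. Suppose that $H$ has a coroot $y$. Then
$$q(y)\equiv\begin{cases}4Q(\omega^\vee)/n&\text{if $\OO_L$ is even,}\\
Q(\omega^\vee)/n+\frac14\dim\g[1]&\text{otherwise}\end{cases}\pmod\Z .$$
\end{lm}

\begin{proof}
Let $(x_+,y,x_-)$ be the $\mathfrak{sl}_2$-triple of $y$ in $\mathrm{Lie}(H)$. Since $y$ is a neutral element and a multiple of $\omega^\vee$, we may assume that $y=\omega^\vee$ or $y=2\omega^\vee$. Let $\g_k$ be the $k$-eigenspace of $\omega^\vee$. The weights of $h$ on $\g_k$ are congruent to $k\alpha_0(h)$ modulo $2$.

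If $y=2\omega^\vee$, then $x_+\in\g_1$ has $h$-weight $0$. So $\alpha_0(h)$ is even, the orbit is even, and $Q_2=0$.

If $y=\omega^\vee$, then $\g_1$ carries the $\gamma$-invariant symplectic form $\kappa(x_-,[\cdot,\cdot])$, where $\kappa$ is the Killing form. As $h=2\rho_L^\vee$, the lowest weight $\alpha_0(h)$ of $h$ on $\g_1$ has multiplicity one. The irreducible $\gamma$-summand with this lowest weight therefore occurs once, so it is symplectic, and $\alpha_0(h)$ is odd. Thus the orbit is not even, and all weights of $y$ on $\g[1]$ are odd. This gives $Q_2(y)\equiv\frac12\dim\g[1]\bmod2$.
\end{proof}

\subsection{Exceptional groups}
There is nothing to prove if $H$ is a torus. If $n=1$, then $H=G$ is simply-connected and $q=Q$. This leaves the starred entries of Table \ref{tab1}, all of which are Levi-regular.

We first prove \eqref{E:int}, using the reduction above. If the simple factor that we reach is classical, then its root system and its form $Q/n$ are those of a cover treated in \S\ref{SS:cl2} (of degree $2n$ in the orthogonal case). If it is exceptional, then its theta orbit is a starred entry with $L$ maximal. There are twelve of these, listed in Table \ref{tab2} with Bourbaki's numbering of the roots. The value $Q(\omega^\vee)$ is half a diagonal entry of the inverse Gram matrix of the simple roots, with long roots of squared length $2$. The value $\dim\g[1]=\dim\g-\dim\OO_L-\dim\g[0]$ comes from the weighted Dynkin diagram, and it vanishes exactly for the even orbits. The last column is the expression in Lemma \ref{L:one}. It is always an integer, which proves \eqref{E:int}.

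\begin{table}[ht]
\caption{The starred orbits that are regular in a maximal Levi subgroup.}\label{tab2}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$G$&$n$&$L$&$\alpha_0$&$Q(\omega^\vee)$&$\dim\g[1]$&Lemma \ref{L:one}\\ \hline\hline
$G_2$&2&$\tilde A_1$&$\alpha_2$&1&2&1\\
&3&$A_1$&$\alpha_1$&3&4&2\\ \hline
$F_4$&3&$\tilde A_2+A_1$&$\alpha_2$&3&8&3\\
&4&$A_2+\tilde A_1$&$\alpha_3$&6&6&3\\
&8&$B_3$&$\alpha_4$&2&0&1\\ \hline
$E_6$&3&$2A_2+A_1$&$\alpha_4$&3&12&4\\ \hline
$E_7$&4&$A_3+A_2+A_1$&$\alpha_4$&6&0&6\\
&5&$A_4+A_2$&$\alpha_5$&$15/4$&0&3\\
&7&$A_6$&$\alpha_2$&$7/4$&0&1\\ \hline
$E_8$&5&$A_4+A_3$&$\alpha_5$&10&24&8\\
&7&$A_6+A_1$&$\alpha_3$&7&16&5\\
&8&$A_7$&$\alpha_2$&4&14&4\\ \hline
\end{tabular}
\end{table}

It remains to consider $\ker f$. The starred even orbits are the four in Table \ref{tab2}. For these $H_{sc}=\SL_2$ and $n\in\{4,5,7,8\}$, so $(-1,-1)_n=1$. The derived group $G'$ of the centralizer of $h$ contains $f(H_{sc})$, and by the weighted Dynkin diagram it is a product of special linear groups. Its cover is determined by $Q$, and so is pulled back from the standard cover along a sum of standard representations. Thus Lemma \ref{L:ker} applies.

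For the other starred orbits, $H$ is semisimple of type $A_1$, $B_2$, $C_3$, $C_4$, $A_2+A_1$ or $2A_1$ \cite[\S13.1]{Car}. The element $h(-1)$ is central in $L$ and commutes with $G_\gamma$. Its image in the adjoint group has order $2$, because the orbit is not even. Centres of Levi subgroups of an adjoint group are connected, so this image lies in the image of $H$, where it is central.
\begin{enumerate}
\item[--] In the first four types the centre of $H_{sc}$ has order $2$, so $f$ is injective.
\item[--] Type $A_2+A_1$ occurs only for $E_6$ with $n=2$. Here $\ker f$ has odd order, so it has no non-trivial homomorphism to $\mu_{n^*}=\mu_2$.
\item[--] Type $2A_1$ occurs only for $E_7$ with $n=3$. This orbit is simply-connected \cite[\S8.4]{CM}, so $G_\gamma=H$. The centre of $H$ contains $h(-1)$ and the centre of $G$, and so has order $4$. Again $f$ is injective.
\end{enumerate}
This completes the proof of Theorem \ref{T:main}. \qed

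\end{document}
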